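\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introfluid}{Theorem~\ref{mainfluid}}
\newtheorem*{introcontact}{Theorem~\ref{maincontact}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\lst}{\lambda_{\mathrm{st}}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Closed flowlines on solid tori via thin ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Ghrist that a nowhere
vanishing steady $C^\omega$ Euler flow on a solid torus has a closed
flowline, and of the Weinstein conjecture for solid tori on which it rests.
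A high cover of a supposed counterexample is substituted for the short
closed orbit of a long thin ellipsoid in $\C^2$, and the result violates
the capacity bound for a cylinder. Neither finite energy foliations nor
Seiberg--Witten theory is needed.
\end{abstract}

\maketitle

\section{Introduction and summary}

A flow on a solid torus which crosses a family of meridional discs has a
closed orbit, by Brouwer's theorem. Without a cross-section, topology alone
forces nothing, as K.~Kuperberg's plug shows \cite{Kup94}. Etnyre and
Ghrist \cite{EG:II} discovered that the equations of a perfect fluid can
take the place of the cross-section. Our purpose is to give a simpler proof
of their result:

\begin{introfluid}
Let $u$ be a nowhere vanishing, steady $C^\omega$ Euler field on
$S^1\times D^2$. If $u$ is tangent to the boundary, then $u$ has a closed
flowline.
\end{introfluid}

As in \cite{EG:II}, the substance lies in a statement of contact geometry:

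\begin{introcontact}
Let $\alpha$ be a smooth contact form on $S^1\times D^2$ whose Reeb field
is tangent to the boundary. Then this field has a periodic orbit.
\end{introcontact}

The original proof has three branches. For overtwisted structures it reopens
Hofer's analysis of holomorphic discs \cite{Hof93} to allow a boundary. For
tight structures whose meridian has self-linking number below $-1$, it
builds an overtwisted disc in a finite cover. In the remaining case it
embeds the solid torus in $S^3$ by a theorem of Makar-Limanov \cite{Mak98},
makes the form nondegenerate, and applies the finite energy foliations of
Hofer, Wysocki and Zehnder \cite{HWZ03}. This last ingredient is much the
deepest.

Later work is more general and uses heavier tools. Hutchings and Taubes
\cite{HT09} collapse invariant boundary tori to closed orbits and apply the
isomorphism between embedded contact homology and Seiberg--Witten Floer
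homology. Rechtman \cite{Rec10} records the consequence for manifolds with
boundary; where she avoids Seiberg--Witten theory, she refers back to
\cite{EG:II} for the solid torus. Two very recent preprints concern the
Weinstein conjecture for Euler fields \cite{Eul26} and the construction of
Birkhoff sections from elementary ECH spectral invariants \cite{Bir26}. We
have seen only excerpts of these two, and do not use them.

The proof given here has no branches. Suppose that the Reeb field has no
periodic orbit.
\begin{enumerate}
\item We extend $\alpha$ to $S^1\times\C$ so that the flow is a rigid
irrational screw motion near infinity. Any periodic orbits this creates
are noncontractible and as long as we please.
\item The extension fits into a circle bundle over $T^2$ with no
contractible periodic orbit. It is therefore tight, and so its contact
structure is the standard one.
\item On a suitable $n$-fold cover the screw motion almost closes up. This
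cover fits exactly into an ellipsoid with periods $n$ and $n/b$, where $b$
is tiny, in place of the short orbit. We obtain a star-shaped hypersurface
in a cylinder of capacity $Cn$, with $C$ independent of $n$, all of whose
periodic orbits are longer than $Cn$. No such hypersurface exists.
\end{enumerate}
Three standard theorems are quoted: Hofer's theorem on \emph{closed}
overtwisted manifolds, the uniqueness of the tight solid torus with two
longitudinal dividing curves, and the capacity of a cylinder in $\C^2$. The
first two replace results of the same kind used in \cite{EG:II}. The third,
which is proved by a classical minimax argument, replaces finite energy
foliations. Self-linking numbers, overtwisted covers and nondegeneracy do
not appear.

Several ideas are borrowed. The passage from Euler fields to Reeb fields
follows Arnold \cite{Arn66} and Etnyre--Ghrist \cite{EG:I,EG:II}. To
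constrain the contact structure by Hofer's theorem and then move to $S^3$ is
the plan of \cite{EG:II}, where covers are also used, for a different
purpose. Closing up a Reeb flow by adding one orbit occurs in
\cite{HT09,AGZ22}, and contact tubes are inserted into circle bundles in
\cite{ABHS18}. Iterating until an irrational rotation is nearly trivial is
familiar from the study of pseudo-rotations \cite{Bra15}. What we believe
to be new is step (3), together with the uniform extension in step (1) that
makes it applicable.

Section~\ref{fluid} deduces Theorem~\ref{mainfluid} from
Theorem~\ref{maincontact}, and \S\ref{contact} states the three quoted
theorems. Steps (2) and (3) occupy \S\ref{tubes}, and step (1) occupies
\S\ref{boundary}. They are put together in \S\ref{Weinstein}. Throughout,
$S^1=\R/\Z$, $V=S^1\times D^2$ and $T=\del V$.

\section{Steady fluids on solid tori}\label{fluid}

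Let $g$ be a Riemannian metric and $\mu$ a volume form on $V$, not
necessarily related. A vector field $u$ is a \emph{steady Euler field} if,
with $\alpha=\iota_ug$,
\begin{equation}\label{euler}
\iota_u d\alpha=-dP,\qquad d\iota_u\mu=0
\end{equation}
for some function $P$. As in \cite{EG:II}, the $C^\omega$ setting is that
in which $V$, $g$, $\mu$ and $u$ are real-analytic. Then $P$ is analytic
too.

\subsection{Invariant tori and first integrals}

We need the classical description of flows on the two-torus; see
\cite[Chapters 11 and 14]{KH95}.

\begin{thm}\label{torus}
Let $X$ be a smooth vector field on $T^2$ with no zeros and no periodic
orbits, and let $\varphi_s$ be its flow.
\begin{enumerate}
\item $X$ is transverse to the fibres of a fibration $T^2\to S^1$.
\item For each continuous function $h$, the averages
$\frac1S\int_0^Sh\circ\varphi_s\,ds$ converge uniformly, as $S\to\infty$,
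to a constant, called the mean of $h$.
\item If $\beta$ is a closed, nonexact $1$-form and $\beta(X)$ has mean
zero, then $\beta$ has nonzero integral over every nonzero class in
$H_1(T^2;\Z)$.
\end{enumerate}
\end{thm}

Parts (2) and (3) say that the return map to a fibre is uniquely ergodic and
has irrational rotation number. By (2), every continuous first integral of
$X$ is constant.

The next lemma rests on the observation, used in \cite{EG:II,Rec10}, that
the singular points of an invariant analytic set lie on closed orbits.

\begin{lem}\label{integral}
Let $u$ be a nowhere vanishing analytic vector field on $V$, tangent to $T$.
If $u$ has a nonconstant analytic first integral $F$, then it has a periodic
orbit.
\end{lem}

\begin{proof}
Suppose it has none, and consider the compact invariant set
$Z=T\cup\{dF=0\}$. In an analytic flow box with coordinates $(x,y,s)$ and
$u=\del_s$, we have $F=F(x,y)$, and $Z$ is given by $F_x^2+F_y^2=0$. At a
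boundary point we take $V=\{y\ge0\}$, and the equation is
$y(F_x^2+F_y^2)=0$. The zero set of a nonzero analytic function of two
variables is a smooth curve, possibly empty, away from a locally finite set
of points. Hence the points of $Z$ near which $Z$ is not a smooth surface
without boundary form a compact invariant set which is locally a finite
union of orbit segments. Such a set consists of periodic orbits, so it is
empty.

Thus $Z$ is a finite union of disjoint closed connected surfaces, one of
which is $T$. The function $F$ is constant on $T$ by Theorem~\ref{torus},
and on each of the others because $dF=0$ there. Embed $V$ in $\R^3$ in the
usual way. Each of these surfaces encloses an open region contained in $V$,
and an innermost such region $\Omega$ is disjoint from $Z$. But $F$ is
constant on $\del\Omega$, so it has a critical point in $\Omega$. This is a
contradiction.
\end{proof}

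\subsection{Closed flowlines}

\begin{thm}\label{mainfluid}
Let $u$ be a nowhere vanishing, steady $C^\omega$ Euler field on
$S^1\times D^2$. If $u$ is tangent to the boundary, then $u$ has a closed
flowline.
\end{thm}

\begin{proof}
By \eqref{euler}, $P$ is a first integral, so by Lemma~\ref{integral} we may
assume it constant. Then $\iota_ud\alpha=0$, so $d\alpha=f\iota_u\mu$ for an
analytic function $f$. Differentiating gives
$0=df\wedge\iota_u\mu=df(u)\,\mu$. Thus $f$ is a first integral, and we may
assume it constant as well.

Since $H^2(V;\R)=0$, we can write $\iota_u\mu=d\nu$. In the manner of
\cite{TW75}, put $\alpha'=\alpha+\epsilon\nu$, where $\epsilon\ne-f$ is so
small that $\alpha'(u)>0$. Then
\[
d\alpha'=(f+\epsilon)\,\iota_u\mu,\qquad
\alpha'\wedge d\alpha'=(f+\epsilon)\,\alpha'(u)\,\mu\neq0 .
\]
So $\alpha'$ is a contact form with Reeb field $u/\alpha'(u)$, and
Theorem~\ref{maincontact} applies.
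\end{proof}

\section{Contact structures and star-shaped hypersurfaces}\label{contact}

From now on everything is $C^\infty$. A $1$-form $\lambda$ on a
three-manifold is a \emph{contact form} if $\lambda\wedge d\lambda$ vanishes
nowhere. Its kernel is a \emph{contact structure}, and its \emph{Reeb field}
$X$ is defined by $\lambda(X)=1$ and $\iota_Xd\lambda=0$. By a periodic orbit
of $\lambda$ we mean one of $X$, possibly multiply covered. Its period is
the integral of $\lambda$ along it. A contact structure is
\emph{overtwisted} if some embedded disc is tangent to it at every boundary
point, and \emph{tight} otherwise.

\begin{thm}[Hofer \cite{Hof93}]\label{hofer}
If a contact form on a closed three-manifold has no contractible periodic
orbit, then its kernel is tight.
\end{thm}

A closed surface is \emph{convex} if it is transverse to a vector field $W$
whose flow preserves the contact structure $\xi$. Its \emph{dividing set}
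consists of the points where $W\in\xi$. A \emph{longitude} of a solid torus
is a simple closed curve on the boundary which generates the fundamental
group. The following basic uniqueness theorem is obtained by cutting along a
meridional disc and using Eliashberg's theorem on the ball \cite{Eli92}.

\begin{thm}[Kanda \cite{Kan97}; Honda {\cite[Theorem 2.3,
Proposition 4.3]{Hon00}}]\label{unique}
Let two tight contact structures on a solid torus $N$ coincide near
$\del N$. Suppose that $\del N$ is convex and that its dividing set consists
of two longitudes. Then the two structures are related by an isotopy fixing
$\del N$.
\end{thm}

The isotopy may be taken to fix a neighbourhood of $\del N$, for the
following standard reason. It provides a path of contact forms $\lambda^s$,
all with the same pullback to $\del N$, and with $\lambda^1=\lambda^0$ near
$\del N$. For a form $\omega_t+h\,dt$ on a collar, the contact condition is
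that $h\,d\omega_t+\omega_t\wedge(dh-\dot\omega_t)$ be a positive area form.
At $t=0$, with $\omega_0$ fixed, this condition is convex. So
$\lambda^s+\kappa(t)(\lambda^0-\lambda^s)$ is again a path of contact forms,
if the cutoff $\kappa$ equals $1$ near $0$, has small support, and has
$|t\dot\kappa|$ small. The new path has the same ends and is constant near
$\del N$, and we apply Gray's stability theorem to it.

For $w\in\C$ we write $\rho=\pi|w|^2$ and $\theta=\arg(w)/2\pi\in S^1$, so
that $\rho\,d\theta=\frac12\im(\bar w\,dw)$. On $\C^2$ let
$\lst=\rho_1d\theta_1+\rho_2d\theta_2$. A hypersurface in $\C^2\setminus\{0\}$
is \emph{star-shaped} if it meets each ray from the origin once, and
transversely. Then $\lst$ restricts to a contact form on it.

\begin{thm}[Ekeland--Hofer \cite{EH89}]\label{capacity}
A star-shaped hypersurface contained in the cylinder $\{\rho_1\le Q\}$
carries a periodic orbit of $\lst$ with period at most $Q$.
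\end{thm}

Indeed, the capacity of the enclosed domain is the period of an orbit, and
it is at most the capacity $Q$ of the cylinder. One may equally use the
Hofer--Zehnder capacity; see \cite[Chapter 3]{HZ94} and
\cite[Proposition 4.4]{Gin05}.

\section{Contact tubes and their covers}\label{tubes}

Fix an irrational number $a>0$. On $S^1\times\C$, with coordinates $(z,w)$,
our model contact form is
\begin{equation}\label{model}
\lambda_a=dz+\rho\,(d\theta+a\,dz).
\end{equation}
Its Reeb field is the screw motion $\del_z-a\del_\theta$.

\begin{prop}\label{standard}
Let $\lambda$ be a contact form on $S^1\times\C$ which equals $\lambda_a$ on
$\{\rho\ge1\}$ and has no contractible periodic orbit. Then
$\ker\Phi^*\lambda=\ker\lambda_a$ for some compactly supported
diffeomorphism $\Phi$.
\end{prop}

\begin{proof}
We first show that $\ker\lambda$ is tight on $\{\rho\le r\}$ for each $r>1$.
Choose a smooth concave function $f(\rho)$ equal to $1+a\rho$ on $[0,r]$ and
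to a constant $c>0$ on $[r+1,\infty)$. Let $\lambda'$ equal $\lambda$ for
$\rho\le r$ and $f\,dz+\rho\,d\theta$ for $\rho\ge1$. Concavity gives
$f-\rho f'\ge1$. Hence $\lambda'$ is a contact form, and for $\rho\ge1$ its
Reeb field is $(\del_z-f'\del_\theta)/(f-\rho f')$. This field preserves
$\rho$ and increases $z$, so $\lambda'$ has no contractible periodic orbit.

Take $\ell>0$ with $\ell^2\in2c\Z$. The maps
\[
(z,w)\longmapsto\Big(z-\frac{\im(\bar vw)}{2c},\ w+v\Big),
\qquad v\in\ell\Z+i\ell\Z,
\]
define a free action of $\Z^2$ on $S^1\times\C$ which preserves
$c\,dz+\rho\,d\theta$. The quotient $M$ is a circle bundle over $T^2$ whose
Reeb orbits are the fibres. For large $\ell$ the tube $\{\rho\le r+2\}$
embeds in $M$, and on it we replace the form by $\lambda'$. Every periodic
orbit of the resulting form on $M$ is the image of a noncontractible loop
under the covering $S^1\times\C\to M$, and so is noncontractible. By
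Theorem~\ref{hofer} the structure on $M$ is tight. Thus $\ker\lambda$ is
tight, and in particular so is $\ker\lambda_a$.

Now put $k=\lceil a\rceil$ and $b=k-a\in(0,1)$. On $\{\rho>1\}$ use the
coordinates $z$, $\psi=\theta+kz$ and $y=1/\rho-b\in(-b,1-b)$. In these,
$\lambda_a/\rho=d\psi+y\,dz$. The vector field
\[
W=\cos(2\pi\psi)\,\del_\psi-2\pi y\sin(2\pi\psi)\,\del_y
\]
preserves the kernel of this form. For small $\epsilon>0$, let $N$ be the
solid torus bounded by $\{y=\epsilon\sin2\pi\psi\}$. Along $\del N$ we have
$W(y-\epsilon\sin2\pi\psi)=-2\pi\epsilon$. So $\del N$ is convex, and its
dividing set is the pair of longitudes $\{\psi=\pm\frac14\}$. Apply
Theorem~\ref{unique} on $N$, and extend by the identity.
\end{proof}

The next proposition is the heart of the proof. Its bound involves no
derivatives of $F$.

\begin{prop}\label{ellipsoid}
Given $C,r\ge1$, there is a number $L=L(a,C,r)$ with the following property.
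If $F\colon S^1\times\C\to(0,C]$ is smooth and equals $1$ on
$\{\rho\ge r\}$, then $F\lambda_a$ has a periodic orbit of period at most
$L$.
\end{prop}

\begin{proof}
Since $a$ is irrational, there are integers $n\ge r$ and $k$ such that
\[
0<b:=k-na<1/C .
\]
We show that $L=Cn$ will do. Let $E\subset\C^2$ be the ellipsoid
$\{\rho_1+b\rho_2=n\}$. The circle $K=E\cap\{w_1=0\}$ is an orbit of
$\lst|_E$ with least period $n/b>Cn$. Define
\[
\Pi\colon E\setminus K\to S^1\times\C,\qquad
\Pi(w_1,w_2)=\big(n\theta_1,\ e^{-2\pi ik\theta_1}w_2\big).
\]
This is an $n$-fold covering of $\{\rho<n/b\}$, and
\begin{align*}
\Pi^*\lambda_a
&=n\,d\theta_1+\rho_2\,(d\theta_2-k\,d\theta_1+na\,d\theta_1)\\
&=(n-b\rho_2)\,d\theta_1+\rho_2\,d\theta_2=\lst|_E .
\end{align*}
Since $n/b>r$, the function $G=F\circ\Pi$ equals $1$ near $K$, and so
extends smoothly to $E$. The map $x\mapsto\sqrt{G(x)}\,x$ carries $E$ to a
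star-shaped hypersurface in $\{\rho_1\le Cn\}$, and it pulls $\lst$ back to
$G\lst|_E$. By Theorem~\ref{capacity}, this form has a periodic orbit of
period at most $Cn$. That orbit is too short to be $K$ or an iterate of $K$,
so it lies in $E\setminus K$. There $G\lst|_E=\Pi^*(F\lambda_a)$, and $\Pi$
maps it to the required orbit.
\end{proof}

\section{Extending a Reeb flow across an invariant torus}\label{boundary}

In this section $\alpha$ is a contact form on $V$ whose Reeb field $X$ is
tangent to $T$ and has no periodic orbit. We extend $\alpha$ to a tube of
the kind just studied. The flow on $T$ need not be smoothly linearizable, so
we allow the extension to have periodic orbits, provided they are long.

Orient $V$ by $\alpha\wedge d\alpha$ and $T$ as its boundary. Let $\sigma$
be the pullback of $\alpha$ to $T$. Since $\sigma(X)=1$ and
$\iota_Xd\sigma=0$, the form $\sigma$ is closed, nowhere zero, and invariant
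under the flow $\varphi_s$ of $X$ on $T$.

\subsection{Coordinates near the boundary}

\begin{lem}\label{coords}
After passing to a finite cover of $V$ and multiplying $\alpha$ by a
positive constant, we can find coordinates $(z,\theta)\in S^1\times S^1$ on
$T$, an irrational $a>0$, and $\rho_0\in(-1,1)$ with the following
properties. The circles $\{z=\mathrm{const}\}$ are meridians; the form
$\beta=d\theta+a\,dz$ satisfies
\[
\sigma=dz+\rho_0\beta,\qquad\beta\wedge\sigma>0;
\]
and $\beta(X)$ has mean zero.
\end{lem}

\begin{proof}
The flow is transverse to the foliation $\ker\sigma$ and preserves it, so it
permutes the leaves transitively. Either all leaves are closed, and they are
the fibres of a trivial circle bundle, or none is, and
Theorem~\ref{torus}(1) applies to a field spanning $\ker\sigma$. In both
cases there is a closed form $\beta$ with $\beta\wedge\sigma>0$. Subtracting
a constant multiple of $\sigma$, we give $\beta(X)$ mean zero. Having no
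zeros, $\beta$ is not exact, so Theorem~\ref{torus}(3) applies to it.

The vector fields dual to the closed coframe $(\sigma,\beta)$ commute, and
so identify $T$ with the quotient of $\R^2$ by a lattice. A basis of this
lattice containing the meridian gives coordinates $(z,\theta)$ in which
$\sigma$ and $\beta$ have constant coefficients. Choosing the sign of
$\theta$ and scaling $\beta$ by a positive constant, we get
$\beta=d\theta+a\,dz$ with $a$ irrational. Then $\sigma=c\,dz+\rho_0\beta$
with $c\ne0$. Choose the sign of $z$ so that $c>0$, and add an integer
multiple of $z$ to $\theta$ so that $a>0$. Finally, pass to the $m$-fold
cover and divide $\alpha$ by $mc$. This replaces $(a,c,\rho_0)$ by
$(ma,1,\rho_0/mc)$, and we take $m$ large.
\end{proof}

The cover is again a solid torus without periodic orbits, and we keep the
same notation for it.

A path $\alpha_t$ of $1$-forms on $T$ may be regarded as one form on
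$T\times\R$. It is a positive contact form exactly when
$\dot\alpha_t\wedge\alpha_t>0$. If $\alpha_t=A\sigma+B\beta$ with functions
$A>0$ and $B$, this condition reads
\begin{equation}\label{slope}
\del_t(B/A)>0 .
\end{equation}
A vector field in $\ker\alpha$ transverse to $T$ gives a collar of $T$ in
$V$, with coordinate $t\le0$, on which $\alpha$ is such a path. Here $A=1$
and $B=0$ along $T$. By \eqref{slope} we may take $B/A$ as the collar
coordinate, and then $\alpha=A(\sigma+t\beta)$.

Use this collar to form $\widehat V=V\cup(T\times[0,\infty))$, and put
$\rho=\rho_0+t$. Then $\sigma+t\beta$ is the form \eqref{model}. Since the
$\theta$-circles are meridians, we can identify $\widehat V$ with
$S^1\times\C$ so that the coordinates $(z,\rho,\theta)$ match on
$\{\rho\ge1\}$. We fix such an identification.

\subsection{Extensions with no short orbits}

The following construction begins with Schwartzman's averaging
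\cite{Sch57}. A related cutoff, for the return map near an aperiodic
invariant torus, appears in \cite{HL26}.

\begin{prop}\label{extend}
For every $L>0$, the form $\alpha$ extends to a contact form $\alpha^L$ on
$\widehat V$ such that:
\begin{enumerate}
\item on $T\times[0,\infty)$ we have $\alpha^L=A^L(\sigma+t\beta)$, where
$\frac12\le A^L\le2$, and $A^L=1$ for $\rho\ge1$;
\item every periodic orbit of $\alpha^L$ is noncontractible and has period
greater than $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many nonzero classes $\Gamma\in H_1(T;\Z)$ satisfy both
$|\int_\Gamma\sigma|\le2L$ and $|\int_\Gamma\beta|\le2L$. As $a$ is
irrational, we can choose $\epsilon\in(0,1)$ so that
$|\int_\Gamma\beta|>2L\epsilon$ for each of them.

\smallskip\noindent\emph{Averaging.}
The form $\beta'=\frac1S\int_0^S\varphi_s^*\beta\,ds$ is closed and
cohomologous to $\beta$. It satisfies $\beta'\wedge\sigma>0$, because
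$\sigma$ is invariant. Fix $S$ so large that $|\beta'(X)|<\epsilon$.

On the collar write $\alpha=\sigma+t\gamma_t$, and extend the smooth path
$\gamma_t$ to $t>0$ in any way. The contact condition gives
$\gamma_0\wedge\sigma>0$, and $\gamma_0(X)=d\alpha(\del_t,X)=0$. So
$\gamma_0$ is a positive multiple of $\beta'-\beta'(X)\sigma$ at each point.
Thus $\gamma_0$ and $\beta'$ both lie in the field of open convex cones
\[
\mathcal C=\{p\sigma+q\beta' : |p|<\epsilon q\}\subset T^*T .
\]

\smallskip\noindent\emph{The extension.}
For $\delta>0$ let $\chi_\delta\colon[0,\infty)\to[0,\delta]$ be a smooth
function which equals $t$ near $0$, vanishes for $t\ge\delta$, and satisfies
$-\delta\le\dot\chi_\delta\le1$. (It rises briefly and descends slowly.)
Take $\delta<1-\rho_0$, and then $\eta\in(0,\delta)$ such that
$\chi_\delta(t)=t$ on $[0,\eta]$. For $t\ge0$ put
\begin{equation}\label{path}
\alpha_t=\sigma+t\beta+\chi_\delta(t)(\beta'-\beta)
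+\chi_\eta(t)(\gamma_t-\beta').
\end{equation}
This equals $\sigma+t\gamma_t$ near $t=0$, so it extends $\alpha$ smoothly.
It equals $\sigma+t\beta$ for $t\ge\delta$. On $[0,\delta]$ we have
$\alpha_t=\sigma+O(\delta)$, and
\[
\dot\alpha_t=
\begin{cases}
(1-\dot\chi_\eta)\beta'+\dot\chi_\eta\gamma_0+O(\delta),&0\le t\le\eta,\\
(1-\dot\chi_\delta)\beta+\dot\chi_\delta\beta',&t\ge\eta,
\end{cases}
\]
where the constants are independent of $\delta$ and $\eta$. So
$\dot\alpha_t$ is within $O(\delta)$ of the segment $[\beta',\gamma_0]$ in
the first case, and of $[\beta,\beta']$ in the second. For small $\delta$ it
follows that $\dot\alpha_t\wedge\alpha_t$ has a positive lower bound
independent of $\delta$, and that $\dot\alpha_t\in\mathcal C$ for
$0\le t\le\eta$. In particular \eqref{path} is a contact form.

\smallskip\noindent\emph{Periodic orbits.}
Let $Y$ be the component of its Reeb field along $T$. Then
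\begin{equation}\label{reeb}
\alpha_t(Y)=1,\qquad\dot\alpha_t(Y)=0 .
\end{equation}
For $t\ge\eta$ each $\alpha_t$ is closed on $T$. The differential of
\eqref{path} is then $dt\wedge\dot\alpha_t$, so the tori $T\times\{t\}$ are
invariant. They carry no periodic orbit. Indeed, $\dot\alpha_t$ is
cohomologous to $\beta$ and would vanish on such an orbit. The orbit would
therefore be null-homologous in $T$, although the closed form $\alpha_t$ is
positive on it.

As $V$ is invariant and has no periodic orbit, every periodic orbit lies in
$T\times(0,\eta)$. There \eqref{reeb} bounds $Y$ independently of $\delta$,
so $\sigma(Y)=1+O(\delta)$ lies in $(0,2)$ for small $\delta$. Also
$\dot\alpha_t\in\mathcal C$ and \eqref{reeb} give
$|\beta'(Y)|\le\epsilon\,\sigma(Y)$. Hence the class $\Gamma\in H_1(T;\Z)$
of an orbit of period $\tau$ satisfies
\[
0<\int_\Gamma\sigma\le2\tau,\qquad
\Big|\int_\Gamma\beta\,\Big|\le\epsilon\int_\Gamma\sigma .
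\]
Our choice of $\epsilon$ forces $\tau>L$. Moreover
$\int_\Gamma dz=\int_\Gamma\sigma-\rho_0\int_\Gamma\beta>0$, so the orbit is
not contractible in $\widehat V$. This proves (2).

\smallskip\noindent\emph{Normalization.}
Write $\alpha_t=A\sigma+B\beta$. For small $\delta$ we have
$\frac12\le A\le2$ on $\{t\ge0\}$, and $A=1$ for $t\ge\delta$. Also $B/A=t$
both for $t\le0$ and for $t\ge\delta$. By \eqref{slope}, the map
$(x,t)\mapsto(x,B/A)$ defines a diffeomorphism of $\widehat V$ supported in
$T\times[0,\delta]$. It carries our form to one which satisfies (1) as well
as (2).
\end{proof}

\section{Periodic Reeb orbits on solid tori}\label{Weinstein}

\begin{thm}\label{maincontact}
Let $\alpha$ be a smooth contact form on $S^1\times D^2$ whose Reeb field
is tangent to the boundary. Then this field has a periodic orbit.
\end{thm}

\begin{proof}
Suppose not. Normalize $\alpha$ by Lemma~\ref{coords}, and let $\alpha^L$,
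$L>0$, be the forms on $\widehat V=S^1\times\C$ given by
Proposition~\ref{extend}. They all agree on $V$. So by part (1) of that
proposition $\alpha^L=G_L\alpha^1$, where $0<G_L\le4$ and $G_L=1$ for
$\rho\ge1$.

Apply Proposition~\ref{standard} to the single form $\alpha^1$. It gives a
diffeomorphism $\Phi$, equal to the identity on $\{\rho\ge r\}$ for some
$r\ge1$, with $\Phi^*\alpha^1=F\lambda_a$. The function $F$ has no zeros and
equals $1$ for $\rho\ge r$, so it is positive and bounded. Put $C=4\max F$.
For every $L$,
\[
\Phi^*\alpha^L=(G_L\circ\Phi)\,F\,\lambda_a ,
\]
and the coefficient takes values in $(0,C]$ and equals $1$ for $\rho\ge r$.
By Proposition~\ref{ellipsoid}, each $\alpha^L$ has a periodic orbit of
period at most $L(a,C,r)$, a number independent of $L$. For $L=L(a,C,r)$
this contradicts Proposition~\ref{extend}(2).
\end{proof}

\begin{remark}
Completing a solid torus to $S^3$ introduces periodic orbits of its own, so
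the Weinstein conjecture for $S^3$ does not by itself locate an orbit in
$V$. In \cite{EG:II} this is overcome by finding a cross-section of the flow
in $V$. Here the cover makes the added orbit $K$ so long, relative to the
width of the hypersurface, that the period alone tells it apart from the
orbit we seek.
\end{remark}

\end{document}
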